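\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\DeclareMathOperator{\quo}{quo}
\DeclareMathOperator{\wt}{wt}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qp}{\mathbb{Q}^{\geq 0}}
\newcommand{\Mk}{\mathcal{M}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Automatic Sets of Rational Numbers\\ and the Limits of Cobham's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rowland and Shallit proved that a $k$-automatic set of rationals contained in
$\N$ is automatic in the classical sense, and conjectured an analogue of
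Cobham's theorem for all automatic sets of rationals. We extend their theorem
to sets with no accumulation point, and to sets whose denominators involve
finitely many primes. We prove their conjecture for sets with countable
closure. In general, however, it is false for every pair of bases: we construct
one set that is $k$-automatic for all $k\geq2$ and is not the quotient set of a
semilinear set. We also show that equality of automatic sets of rationals is
undecidable.
\end{abstract}

\section{Introduction}

Fix a base $k\geq2$, and write $\N=\{0,1,2,\ldots\}$ and
$\Sigma_k=\{0,\ldots,k-1\}$. The two tracks of a word $z$ over $\Sigma_k^2$,
read in base $k$ with the most significant digit first, give a pair of integers
$[z]=([z]_1,[z]_2)$. When $[z]_2\neq0$ we put $\quo_k(z)=[z]_1/[z]_2$.

\begin{definition}[\cite{SS,RS}]
A set $S\subseteq\Qp$ is \emph{$k$-automatic} if $S=\{\quo_k(z):z\in L\}$ for
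some regular language $L$ over $\Sigma_k^2$ whose words all have $[z]_2\ne0$.
\end{definition}

The fractions need not be in lowest terms, and one representation of each
element is enough. To keep this notion apart from the classical one, we call a
subset of $\N^r$ \emph{$k$-recognizable} if the base-$k$ representations of its
elements form a regular language. The main theorem of Rowland and Shallit says
that the two notions agree on sets of integers.

\begin{theorem}[\cite{RS}]\label{rs}
A subset of $\N$ is $k$-automatic if and only if it is $k$-recognizable.
\end{theorem}

By Cobham's theorem \cite{Cobham}, a subset of $\N$ that is recognizable in two
multiplicatively independent bases is ultimately periodic. Recall that a
\emph{linear} subset of $\N^2$ is one of the form $v_0+\N v_1+\cdots+\N v_r$
with $v_i\in\N^2$, and that a \emph{semilinear} set is a finite union of linear
sets. For $A\subseteq\N^2$ let $q(A)=\{P/Q:(P,Q)\in A,\ Q\neq0\}$. We call
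$q(A)$ a \emph{semilinear quotient} if $A$ is semilinear. Such sets are
automatic in every base. The leading open problem of \cite{RS} is the converse.

\begin{conjecture}[\cite{RS}]\label{conj}
If $k,l\geq2$ are multiplicatively independent, then every set of rationals
that is both $k$-automatic and $l$-automatic is a semilinear quotient.
\end{conjecture}

Theorem~\ref{rs} gives the conjecture for subsets of $\N$, and we know of no
later progress. We obtain four main results.
\begin{itemize}
\item Theorem~\ref{dich} is a dichotomy for arbitrary $k$-automatic sets. It
extends Theorem~\ref{rs} to sets with no accumulation point and to subsets of
any ring $\Z[1/n]$ (Corollary~\ref{ext}).
\item Theorem~\ref{positive} proves Conjecture~\ref{conj} for sets with
countable closure.
\item Theorem~\ref{main} refutes the conjecture for all pairs of bases at once.
There is an infinite set $T\subseteq\N$ of density zero such that
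$\Qp\setminus T$ is $k$-automatic for \emph{every} $k\geq2$.
\item Theorem~\ref{undec} shows that equality and inclusion of $k$-automatic
sets are undecidable, answering two more questions from \cite{RS}.
\end{itemize}

For sets of real numbers described by their base-$k$ expansions, analogues of
Cobham's theorem do hold \cite{AB,BBB}. The difference here is the freedom to
represent $x$ by any suitable pair $(xQ,Q)$. Endrullis, Shallit, and Smith
\cite{ESS} used this freedom to encode computations in representations of
$x=k^n$, where multiplication by $x$ is a shift. They deduced that it is
undecidable whether a $k$-automatic set contains a power of $k$. We build on
their idea, replacing the powers of $k$ by a class of integers so large that
the classes for different bases intersect. To find common elements we fix
digits from the top down, as in work of Erd\H{o}s, Graham, Ruzsa, and Straus
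\cite{EGRS} and of Bloom and Croot \cite{BC} on integers with small digits in
several bases.

\section{Representations and closure properties}

A set is $k$-automatic exactly when it equals $q(R)$ for a $k$-recognizable
$R\subseteq\N^2$. Leading zeroes and the direction of reading do not affect
recognizability, and neither does replacing $k$ by a power of $k$. The
$k$-recognizable relations include addition and order, and they are effectively
closed under first-order definitions \cite{BHMV}. Hence, as in \cite{RS}, the
$k$-automatic sets are effectively closed under
\begin{itemize}
\item finite unions, and adding or removing finitely many points;
\item intersection with an interval having rational or infinite endpoints;
\item fractional linear maps with rational coefficients, applied to sets on
which they are defined and non-negative.
\end{itemize}

Accumulation points and closures are taken in $\R$. We write $\|y\|$ for the
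distance from $y$ to $\Z$. The next lemma is our way of recognizing a
counterexample.

\begin{lemma}\label{periodic}
If $S$ is a semilinear quotient, then $S\cap\N$ is ultimately periodic.
\end{lemma}

\begin{proof}
We may assume $S=q(A)$ with $A=v_0+\N v_1+\cdots+\N v_r$. If none of
$v_1,\ldots,v_r$ has the form $(u,0)$ with $u>0$, then $S$ is bounded. If one
does, then $(nQ,Q)\in A$ implies $((n+u)Q,Q)\in A$. So $S\cap\N$ is closed under
adding $u$, and is therefore ultimately periodic.
\end{proof}

\section{Examples}

\begin{example}\label{six}
The set $\Z[1/6]\cap\Qp$ equals both $\{P/6^j:P,j\in\N\}$ and
$\{P/12^j:P,j\in\N\}$, so it is $6$-automatic and $12$-automatic. If it were a
semilinear quotient, then so would be the set of reciprocals of its nonzero
elements. But that set meets $\N$ in $\{2^i3^j:i,j\in\N\}$, contradicting
Lemma~\ref{periodic}.
\end{example}

So Conjecture~\ref{conj} already fails as stated. This example depends on the
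bases having the same prime factors, which also matters for real numbers
\cite{BBB}. It says nothing about coprime bases such as $2$ and $3$, where the
real difficulty lies.

\begin{example}
The language $[0,1][0,0]^*[1,1]$ represents $\{1/(k^i+1):i\geq1\}$. This set has
an accumulation point, and infinitely many primes divide its denominators. We
show next that sequences of this kind are the only obstacle to extending
Theorem~\ref{rs}.
\end{example}

\section{Structure of automatic sets}

Call $S$ \emph{$k$-terminating} if there are an integer $d\geq1$ and a
$k$-recognizable set $R$ of pairs of the form $(P,k^j)$ such that $dS=q(R)$.
In other words, the elements of $dS$ have finite base-$k$ expansions, and these
expansions, with the radix point marked, form a regular language. Every
$k$-terminating set is $k$-automatic.

\begin{theorem}\label{dich}
If $S$ is $k$-automatic, then exactly one of the following holds.
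\begin{itemize}
\item[(i)] $S$ is $k$-terminating.
\item[(ii)] There are integers $A,B,C,D$ with $CD(AD-BC)\neq0$ and a power $K>1$
of $k$ such that $(AK^i+B)/(CK^i+D)\in S$ for all $i\geq0$.
\end{itemize}
In case (ii), $S$ has a rational accumulation point, and infinitely many primes
divide the reduced denominators of its elements.
\end{theorem}

\begin{proof}
Suppose (ii) holds. The displayed numbers are distinct and tend to $A/C$. The
gcd of $AK^i+B$ and $CK^i+D$ divides $AD-BC$, so it suffices to show that
infinitely many primes divide the numbers $G_i=CK^i+D$. This is a case of a
theorem of P\'olya \cite{Polya}, with the following short proof. Suppose only
finitely many primes $p$ occur, and let $\nu_p$ be the $p$-adic valuation. If
$p\mid K$, then $\nu_p(G_i)=\nu_p(D)$ for all $i\geq i_0$, say. If $p\nmid K$,
then $\nu_p(G_i)=\nu_p(G_{i_0})$ whenever $i-i_0$ is a multiple of the order of
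$K$ modulo $p^{\nu_p(G_{i_0})+1}$. Hence $|G_i|=|G_{i_0}|$ for infinitely many
$i$, which is absurd. In particular, (ii) excludes (i).

Now suppose (ii) fails. Let $S$ be represented by a language $L$ accepted by a
DFA with $n$ states. For each word $v$ with $1\leq|v|\leq n$, let $U_v$ be the
regular language of words $u$ such that
\begin{itemize}
\item $[u]_2>0$ and $[uv]_2<k^{n+1}$;
\item $u$ and $uv$ lead to the same state;
\item $uw\in L$ for some $w$ with $[w]_2>0$.
\end{itemize}
For such $u,v,w$, put $K=k^{|v|}$. Then $uv^iw\in L$ for all $i\geq 0$, and
summing a geometric series gives $(K-1)[uv^iw]=(AK^i+B,\ CK^i+D)$, where
\[
(A,C)=k^{|w|}([uv]-[u]),\qquad (B,D)=(K-1)[w]-k^{|w|}[v].
\]
Here $C>0$. Also $D\neq0$, since otherwise $k^{|w|}$ would divide $[w]_2$,
whereas $0<[w]_2<k^{|w|}$. As (ii) fails, $AD=BC$, and so
\begin{equation}\label{gamma}
\quo_k(uvw)=\frac AC=\frac{[uv]_1-[u]_1}{[uv]_2-[u]_2}.
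\end{equation}
(This ratio is the pumping limit studied in \cite{SS}.) Its denominator lies in
$[1,k^{n+1})$.

Let $R_0$ consist of the pairs $[uv]-[u]=(k^{|v|}-1)[u]+[v]$ with
$1\le|v|\le n$ and $u\in U_v$, together with the pairs $[z]$, $z\in L$, whose
second entry has the form $ek^j$ with $1\leq e<k^{n+1}$. This set is
$k$-recognizable, and $q(R_0)\subseteq S$ by \eqref{gamma}.

Conversely, let $z\in L$, and consider the factor of $z$ running from the first
to the last nonzero digit of the denominator. If it has length at most $n+1$,
then $[z]\in R_0$. Otherwise the DFA traverses a loop $v$ within the $n$ letters
that follow its first letter. Then $z=uvw$ with $u\in U_v$ and $[w]_2>0$, so
$\quo_k(z)\in q(R_0)$ by \eqref{gamma}. Thus $S=q(R_0)$. Finally, take
$d=(k^{n+1})!$ and replace each pair $(P,ek^j)\in R_0$ by $(dP/e,k^j)$. There
are finitely many values of $e$, so the result is recognizable, and (i) holds.
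\end{proof}

\begin{corollary}\label{ext}
Let $S\subseteq\Qp$.
\begin{itemize}
\item[(a)] If $S\subseteq\Z[1/n]$ for some $n\geq1$, then $S$ is $k$-automatic
if and only if it is $k$-terminating.
\item[(b)] If $S$ has no rational accumulation point, then $S$ is $k$-automatic
if and only if $dS$ is a $k$-recognizable subset of $\N$ for some integer
$d\geq1$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (a) and the ``if'' direction of (b) are immediate. For the other
direction, Theorem~\ref{dich} represents some $dS$ by a regular language with
denominators $k^j$. Delete all trailing letters $[0,0]$, so that the numerator
ends in a nonzero digit whenever $j>0$. If $j$ were unbounded, we could pump a
loop lying after the radix point and before the last letter. The resulting
numbers are distinct, because their expansions end at different places. They
converge to a number with an ultimately periodic expansion, contrary to
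hypothesis. So $j$ is bounded, and multiplying $d$ by a power of $k$ completes
the proof.
\end{proof}

Theorem~\ref{rs} is the case $S\subseteq\N$ of part (b), since dividing by $d$
preserves recognizability. We now apply the corollary to
Conjecture~\ref{conj}.

\begin{theorem}\label{positive}
Let $S$ be $k$-automatic and $l$-automatic, with $k,l$ multiplicatively
independent. Then $S$ is a semilinear quotient in each of the following cases:
\begin{itemize}
\item[(a)] the closure of $S$ is countable;
\item[(b)] $\gcd(k,l)=1$ and $S\subseteq\Z[1/n]$ for some $n\geq1$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose first that $S$ has no accumulation point. By Corollary~\ref{ext}(b),
some $dS\subseteq\N$ is recognizable in both bases. By Cobham's theorem it is
ultimately periodic, so $S$ is a semilinear quotient. This also proves (b):
Corollary~\ref{ext}(a) for two coprime bases bounds the denominators of $S$, so
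there is no accumulation point.

For (a), let $S'$ be the set of accumulation points of $S$, and let $\alpha$ be
an isolated point of $S'$. Choose a bounded open interval $J\ni\alpha$ with
rational endpoints whose closure meets $S'$ only in $\alpha$. The set $S\cap J$
is bounded and infinite, so Corollary~\ref{ext}(b) shows that it has a rational
accumulation point. Thus $\alpha$ is rational. The two sets
$\{1/|x-\alpha|:x\in S\cap J,\ \pm(x-\alpha)>0\}$ are automatic in both bases
and have no accumulation point. By the first paragraph, $S\cap J$ is the union
of a finite set and a finite, nonzero number of sets
\begin{equation}\label{harm}
\{\alpha\pm d/(e+fn):n\in\N\}\qquad(d,e,f\text{ positive integers}).
\end{equation}
Each of these is the quotient set of a linear set. If $S'$ is finite, we are
done, since removing the intervals $J$ leaves a set with no accumulation point.
A countable closed subset of $\R$ is the closure of its isolated points, so it
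remains to show that $S'$ has only finitely many isolated points.

Take a partial DFA representing $S$ in base $k$, in which every state lies on an
accepting path and no accepted word starts with $[0,0]$. If an accepted word $z$
has a prefix $u$ of length $t\geq1$, then $k^{t-|z|}[z]$ lies in the square
$[u]+[0,1]^2$. This square subtends an angle $O(k^{-t})$ at the origin.

Call a state $s$ \emph{rich} if it has two distinct loops $v,v'$ of equal
length. Fix such loops, and put $\Delta_s=[v]-[v']\neq0$. If a nonempty word $u$
leads to $s$, the points
\[
[u]+\sum_{i\geq1}k^{-i|v|}[v_i]\qquad(v_i\in\{v,v'\})
\]
form an uncountable subset of $[u]+[0,1]^2$, lying on a line parallel to
$\Delta_s$. Each is a limit of rescaled accepted pairs. If the line missed the
origin, these points would have distinct ratios, and the closure of $S$ would be
uncountable. So the line passes through the origin. Consequently, if an accepted
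word $z$ visits $s$ at time $t\geq 1$, then the line spanned by $[z]$ makes an
angle $O(k^{-t})$ with $\Delta_s$.

Suppose an isolated point $\alpha$ of $S'$ is not the ratio of the coordinates
of any of the finitely many $\Delta_s$. Then there are a bounded neighborhood
$J'$ of $\alpha$ and a time $t_0$ such that accepted words with quotient in $J'$
visit no rich state after time $t_0$. Among the other states, each strongly
connected component is trivial or a single cycle. Hence these words have only
$t^{O(1)}$ prefixes of length at most $t$, and $S\cap J'$ is covered by
$t^{O(1)}$ intervals of length $O(k^{-t})$. But the points \eqref{harm} with
$n\leq k^{t/3}$ are at mutual distance $\Omega(k^{-2t/3})$, and all but boundedly
many lie in $J'$. For large $t$ this is a contradiction.
\end{proof}

By Example~\ref{six}, the hypothesis $\gcd(k,l)=1$ cannot be omitted from (b).

\section{A counterexample in every base}

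\begin{theorem}\label{main}
There is an infinite set $T\subseteq\N$ of density zero such that
$S=\Qp\setminus T$ is $k$-automatic for every $k\geq2$. The set $S$ is not a
semilinear quotient, nor a Boolean combination of semilinear quotients.
\end{theorem}

The proof has three parts. We introduce \emph{marked} integers, and show that
the rationals that are not marked form an automatic set. We then show that, on a
marked integer, an automaton can carry out any computation that uses a
prescribed logarithmic amount of space, including a change of base. Finally, we
find integers that are marked in many bases at once.

When a base $b$ is fixed, we write $y_m=\lfloor y/b^m\rfloor\bmod b$ for the
digit of a real number $y\geq0$ at position $m\in\Z$.

\begin{definition}
A \emph{weight modulo $b$} is a function $\wt:\Z\to[0,\infty)$ of period $b$
such that
\[
\wt(0)=0,\quad \wt(1)\leq1,\quad \wt(-a)=\wt(a),\quad
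\wt(a+a')\leq\wt(a)+\wt(a').
\]
Let $E\geq12$ be an integer. A positive integer $x$ with leading digit $x_N$ is
\emph{$E$-marked} for $(b,\wt)$ if $\wt(x_N)\geq E$ and $\wt(x_n)\leq1$ for all
$n<N$. We write $\Mk$ for the set of these integers.
\end{definition}

The set $\Mk$ is $b$-recognizable. Since $\wt(a)\leq|a|$, we have $b\geq2E$ if
$\Mk$ is nonempty. The point of the definition is that the leading digit of $x$
remains visible in a sum of a few shifted copies of $x$.

\begin{lemma}\label{unmarked}
The set $\Qp\setminus\Mk$ is $b$-automatic.
\end{lemma}

\begin{proof}
Let $R$ be the set of pairs $(P,\,b^i(b^j-1))$, with $i\geq0$ and $j\geq1$, that
do \emph{not} satisfy the following condition:
\begin{quote}
$(*)$\quad there is an $h\geq0$ such that $\wt(P_m)\leq3$ for $m<h$,
$\wt(P_h)\geq E-2$, and $P_m=b-1$ for $h<m<i+j$.
\end{quote}
The denominator has digits $(b-1)^j0^i$, so $R$ is $b$-recognizable. We show
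that $q(R)$ contains no marked integer and contains every non-integer in $\Qp$.
Then $q(R)\cup(\N\setminus\Mk)$ is the required set.

If $P=xb^{i+j}-xb^i$, then subtraction with borrows gives
\begin{equation}\label{borrow}
P_m\equiv x_{m-i-j}-x_{m-i}-\epsilon_m\pmod b,\qquad\epsilon_m\in\{0,1\},
\end{equation}
for all $m\in\Z$. Suppose $x$ is marked, with leading digit $x_N$, and put
$h=i+N$. The first two parts of $(*)$ follow from \eqref{borrow}. The third
holds because $P\equiv-xb^i\pmod{b^{i+j}}$ and $0<xb^i<b^{h+1}$. So
$x\notin q(R)$.

Now suppose $x$ is not an integer. Choose $i\geq0$ and $r\geq1$ with
$xb^i(b^r-1)\in\N$. Choose an integer $c>i$ with $x<b^c$ and $\|x\|>2b^{-c}$.
Replacing $r$ by a multiple, we may assume $r\geq2c$. Note that $x_{m-r}=x_m$
for $m<-i$. Take $j=2r$ and $P=xb^i(b^j-1)\in\N$, and suppose $(*)$ holds.

If $h<i+j-c$, then the $c$ digits of $P$ just below position $i+j$ all equal
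$b-1$. Thus $\|x-xb^{-j}\|=\|P/b^{i+j}\|\leq b^{-c}$, and so
$\|x\|\leq2b^{-c}$, a contradiction. Since also $P<b^{i+j+c}$, we have
$h=i+j+n$ with $-c\leq n<c$. Therefore $x_{n+r}=x_{n+2r}=0$ and
$x_{n-r}=x_{n-2r}$. Applying \eqref{borrow} at $m=h$, $m=h-r$, and $m=h-2r$
gives, in turn,
\[
\wt(x_n)\geq E-3,\qquad\wt(x_{n-r})\leq4,\qquad
\wt(x_n)\leq\wt(x_{n-2r})+4.
\]
Hence $E\leq11$, a contradiction. So $(*)$ fails, and $x\in q(R)$.
\end{proof}

Next we describe the computations to be simulated. A \emph{pebble machine} takes
as input the digits $x_0,\ldots,x_N$ of an integer, with $N\geq3$. It has a
deterministic finite control, which is given $x_0$ and $x_N$ at the start, and
finitely many pebbles on the cells $1,\ldots,N-1$, all initially on cell $1$.
An instruction can return a pebble to cell $1$, advance a pebble that is not on
cell $N-1$, test whether a pebble is on cell $N-1$, test whether two pebbles
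coincide, or read the digit $x_i$ under a pebble. We require that $x_{i-1}$ be
held in the finite control whenever $x_i$ is read. This restriction costs only
one extra pebble, which can be walked from cell $1$ to cell $i$.

\begin{lemma}\label{simulate}
Let $M$ be a machine with $p$ pebbles, let $B=2p+5$, and suppose $E>4B$. Then
one can construct a $b$-automatic set that contains an integer $x\in\Mk$ with
$N\geq3$ if and only if $M$ accepts $x$.
\end{lemma}

\begin{proof}
We first run $M$ on a delay line of length $N$. We then show that
multiplication by $x$ provides the delay line and access to the input.

\medskip\noindent\emph{Step 1: the delay line.}
At each time $m\geq0$ a finite controller writes a \emph{label} $\ell_m$, which
is a set of symbols chosen from the $p$ pebbles, an end marker $\$$, and a probe.
Before doing so it receives $\ell_{m-N}$, which is empty if $m<N$. It starts
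with $\ell_0=\{\$\}$ and writes $\$$ again each time it receives it. For
$r\geq0$ and $0\leq i<N$, call time $rN+1+i$ \emph{cell $i$ of round $r$}. Thus
the controller always receives the contents of the same cell in the previous
round, and $\$$ marks cell $N-1$. In particular, it knows when it is at cell
$0$, $1$, or $N-1$.

In round $0$ it writes only $\$$. In round $1$ it also puts all the pebbles on
cell $1$. After that, each instruction other than a read takes one round, in
which the pebbles are copied with the appropriate change. For example, a pebble
is advanced by holding it back for one time step. A read takes three rounds, in
each of which the pebbles are copied unchanged; in the third, the probe is
written on cell $0$. The probe is never copied, and cell $0$ is otherwise empty.
For now, suppose that $x_0$, $x_N$, and the results of reads are supplied to the
controller.

Each round has at most $p+2$ nonempty labels. So any $N+1$ consecutive times
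have at most $B-1$ of them.

\medskip\noindent\emph{Step 2: the automaton.}
Our automaton reads a pair $(P,Q)$, least significant digit first. It runs the
controller and checks that $Q_m=1$ when $\ell_m$ is nonempty, and $Q_m=0$
otherwise. It stores pending nonempty labels in a first-in, first-out queue of
capacity $B$. At time $m$ it first checks that $Q_m\in\{0,1\}$. If
$\wt(P_m)>2B$, it removes the oldest label from the queue and passes it to the
controller; otherwise it passes the empty label. It then checks $Q_m$ against
$\ell_m$, and adds $\ell_m$ to the queue if it is nonempty. It rejects if a check
or a queue operation fails. It enters an accepting sink when the simulated
machine accepts. All accepted pairs have $Q_0=1$, so $Q\neq0$.

Suppose $P=xQ$, where $x\in\Mk$ and $N\geq3$. We show by induction on $m$ that,
as long as its checks succeed, the automaton follows Step~1 exactly. Write the
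multiplication with carries as
\begin{equation}\label{carry}
P_m+bc_{m+1}=s_m+c_m,\qquad s_m=\sum_{n=0}^Nx_nQ_{m-n},\qquad c_0=0.
\end{equation}
By induction and the check on $Q_m$, the digits $Q_0,\ldots,Q_m$ are $0$ or $1$,
with at most $B$ ones among any $N+1$ consecutive digits. So
$s_0,\ldots,s_m\leq B(b-1)$, and hence $0\leq c_0,\ldots,c_m<B$. It follows that
$\wt(P_m-x_NQ_{m-N})\leq2B$. As $\wt(x_N)>4B$, we conclude that
\[
\wt(P_m)>2B\iff Q_{m-N}=1.
\]
Thus the controller receives exactly $\ell_{m-N}$.

\medskip\noindent\emph{Step 3: reading the input.}
To complete the induction we must supply the digits of $x$. At the end of round
$0$ the automaton knows $x_0=P_0$ and $x_N=(P_N-P_0)\bmod b$.

Consider a read at cell $i\geq1$, performed in rounds $r,r+1,r+2$. Let
$m=(r+1)N+1+i$ and $m'=m+N$. These are the times at which the relevant pebble
appears in the last two rounds. The sums $s_{m-1}$ and $s_m$ involve only rounds
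$r$ and $r+1$, while $s_{m'-1}$ and $s_{m'}$ involve only rounds $r+1$ and $r+2$.
The three rounds are identical except for the probe, so
\[
s_{m'}-s_m=x_i,\qquad s_{m'-1}-s_{m-1}=x_{i-1}.
\]
By \eqref{carry} we have $bP_m+P_{m-1}\equiv bs_m+s_{m-1}+c_{m-1}\pmod{b^2}$,
and likewise at $m'$. Therefore
\[
(bP_{m'}+P_{m'-1})-(bP_m+P_{m-1})-x_{i-1}\equiv bx_i+\kappa\pmod{b^2},
\]
where $|\kappa|<B<b/2$. The automaton can store the four digits of $P$ on the
left, and it holds $x_{i-1}$. So it can determine $x_i$.

This completes the induction. If the automaton accepts a representation of $x$,
then $M$ accepts $x$. Conversely, if $M$ accepts $x$, let $Q=\sum b^m$, summed
over the times with $\ell_m\neq\emptyset$ in that finite run. Then $(xQ,Q)$ is
accepted.
\end{proof}

Let $c$ be a positive integer. Say that $T\subseteq\N$ has \emph{space constant
$c$ in base $b$} if it is decided by a deterministic Turing machine with
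read-only input $x_0\cdots x_N$ and one work tape over $\{0,1\}$, using at most
$c\log_2(N+2)+c'$ work cells for some constant $c'$. The number of states is
unrestricted.

\begin{theorem}\label{complement}
For each $c$ there is an integer $E(c)\geq12$ with the following property. For
every base $b$ and weight $\wt$ modulo $b$, if $T$ is a set of $E(c)$-marked
integers with space constant $c$ in base $b$, then $\Qp\setminus T$ is
$b$-automatic. An automaton can be computed from $b$, $\wt$ (if rational-valued),
the Turing machine, and $c'$.
\end{theorem}

\begin{proof}
We use the standard simulation of logarithmic space by multihead automata
\cite{Hartmanis}, and recall why the number of pebbles depends only on $c$. A
pebble is a counter with values in $[0,N-2]$. With a fixed number of scratch
pebbles, counters can be copied, decremented, added, subtracted, and halved with
remainder. Let $\lambda=\lfloor\log_2(N-1)\rfloor$. For $N\geq N_0(c,c')$, the
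work tape fits into $c+1$ blocks of $\lambda$ bits, each stored in one counter.
Three more counters store $\lambda$, the offset of the work head in its block,
and the position of the input head. The block number and the state go into the
finite control. A bit is read by repeated halving, and changed by adding or
subtracting a power of $2$.

So a machine with $p=p(c)$ pebbles accepts exactly the $x\notin T$, among
inputs with $N\geq N_0$. Put $E(c)=8p+21$. The union of the sets given by
Lemmas~\ref{unmarked} and~\ref{simulate} agrees with $\Qp\setminus T$, except
possibly at the finitely many marked integers with $N<N_0$. These can be
corrected one at a time.
\end{proof}

It is essential that $E(c)$ does not depend on $b$. Now let
$k_1<k_2<\cdots$ be the integers $\geq2$ that are not perfect powers. They are
pairwise multiplicatively independent, and every base is a power of one of them.

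\begin{lemma}\label{common}
From $E\geq12$ and $i\geq1$ one can compute a power $K_i>1$ of $k_i$ and an
integer $\mu_i\geq1$ with the following property. Put
\[
b_i=K_i^{\mu_i},\qquad
\wt_i(a)=\frac{4E}{\mu_i}\sum_{t=1}^{\mu_i}\|a/K_i^t\|.
\]
Then $\wt_i$ is a weight modulo $b_i$, and for every $j$ infinitely many
integers are $E$-marked for all of $(b_1,\wt_1),\ldots,(b_j,\wt_j)$.
\end{lemma}

\begin{proof}
Put $\rho=32E$, $\delta_i=1/(2^{i+3}E)$, and $K_i=k_i^{2\rho/\delta_i}$. Then
$K_i>\rho$, so $\wt_i(1)\leq4E/K_i\leq1$. The other properties of a weight are
clear, whatever $\mu_i$ is.

For $h<i$ let $\alpha_{ih}=\log K_i/\log K_h$, which is irrational. Say that $n$
is \emph{blocked for $i$} if $\|n\alpha_{ih}\|\leq\delta_h/2$ for some $h<i$. We
have $(\delta_h/2)\log K_h\geq\log\rho$. So if $n$ is not blocked for $i$, then
$K_i^n$ differs by a factor greater than $\rho$ from every power of every $K_h$
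with $h<i$.

For each $h<i$ find, by search, a reduced fraction $a/q_{ih}$ with
$q_{ih}\geq3/\delta_h$ and $|\alpha_{ih}-a/q_{ih}|<q_{ih}^{-2}$. As $n$ runs
through $q_{ih}$ consecutive integers, the points $n\alpha_{ih}$ lie, modulo $1$,
within $1/q_{ih}$ of the respective points of a coset of $q_{ih}^{-1}\Z/\Z$. So
at most $q_{ih}\delta_h+3\leq2q_{ih}\delta_h$ of them satisfy
$\|n\alpha_{ih}\|\leq\delta_h/2$. Put $\mu_i=8\prod_{h<i}q_{ih}$. Among any
$\mu_i$ consecutive integers, the proportion blocked for $i$ is then at most
\begin{equation}\label{blocked}
\sum_{h<i}2\delta_h\leq\frac1{4E}.
\end{equation}

Fix $j$. Dirichlet's theorem on simultaneous approximation, applied to the
numbers $\log b_1/\log b_i$, gives arbitrarily large $X$ and integers $N_i$ such
that
\[
X\leq b_i^{N_i+1}\leq2X\qquad(1\leq i\leq j).
\]
List the numbers $K_i^n\leq X/2$, with $i\leq j$ and with $n\geq1$ not blocked
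for $i$, as $\sigma_1>\sigma_2>\cdots>\sigma_g$. Each arises from just one pair
$(i,n)$, consecutive ratios exceed $\rho$, and $\sigma_g>\rho$. If
$\sigma_s=K_i^n$, let $\tau_s=1/2$ when $n>N_i\mu_i$, and $\tau_s=0$ otherwise.

Put $z_0=0$ and $z_s=z_{s-1}+\theta_s\sigma_s$, where $\theta_s\in[0,1)$ is
chosen so that $z_s/\sigma_s\equiv\tau_s\pmod1$. Let $x=\lfloor z_g\rfloor$.
Then $x\leq\sum_s\sigma_s<X$. Moreover $|x-z_s|\leq\sigma_s/(\rho-1)+1$, so
$\|x/\sigma_s-\tau_s\|\leq3/\rho$ for every $s$.

Now fix $i\leq j$, and let $x_m$ be a base-$b_i$ digit of $x$, with
$0\leq m\leq N_i$. Let $1\leq t\leq\mu_i$ and $n=m\mu_i+t$. If $n$ is not
blocked for $i$ and $(m,t)\neq(N_i,\mu_i)$, then $K_i^n\leq2X/K_i\leq X/2$, so
$K_i^n$ is some $\sigma_s$. Modulo $1$, the numbers $x_m/K_i^t$ and $x/\sigma_s$
differ by less than $1/K_i$. Hence
\[
\|x_m/K_i^t-\tau_s\|\leq4/\rho=1/(8E).
\]
Together with \eqref{blocked}, this gives
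\begin{align*}
\wt_i(x_m)&\leq4E\Bigl(\frac1{8E}+\frac1{4E}\cdot\frac12\Bigr)=1
\qquad(m<N_i),\\
\wt_i(x_{N_i})&\geq4E\Bigl(1-\frac1{4E}-\frac18\Bigr)
\Bigl(\frac12-\frac1{8E}\Bigr)\geq E.
\end{align*}
As $x<b_i^{N_i+1}$, the integer $x$ is marked for $(b_i,\wt_i)$. Finally,
$x\geq b_1^{N_1}$ can be made arbitrarily large.
\end{proof}

The last ingredient is a theorem of Chiu, Davida, and Litow \cite{CDL} (see
also \cite{HAB}): the product of a list of integers, and the integer quotient of
two integers, all given in binary, can be computed in logarithmic space. The
same is true of the sum of a list, and logarithmic-space functions are closed
under composition. So conversion between two bases, given in unary as part of
the input, can be done in logarithmic space.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a Turing machine $G$ that, on input $E\geq12$, runs through stages
$j=1,2,\ldots$ as follows. In stage $j$ it prints the triple $(K_j,\mu_j,b_j)$
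in binary. It then finds, and prints in binary, the least $y_j>y_{j-1}$ that is
$E$-marked for all $(b_i,\wt_i)$ with $i\leq j$; here $y_0=1$. By
Lemma~\ref{common}, every stage ends.

If $x\geq1$ has $n$ binary digits, let $f_E(x)$ be the number of triples that
$G$ has finished printing after $\lfloor\log_2n\rfloor$ steps. Define
\[
T_E=\{x\geq1:x\text{ is $E$-marked for $(b_i,\wt_i)$ for all }i\leq f_E(x)\}.
\]
Since $f_E(x)\to\infty$, for each $i$ all but finitely many elements of $T_E$ are
marked for $(b_i,\wt_i)$. In particular $T_E$ has density zero, because the
non-leading digits of a marked integer avoid every digit of weight at least $E$.
Also $f_E(y_j)\leq j$, because $G$ prints all of $y_j$ before it starts triple
$j+1$. So $y_j\in T_E$ for all $j$, and $T_E$ is infinite.

Consider the following single decision problem: given $E$ and $\beta$ in unary,
and the base-$\beta$ digits of $x$ in binary, is $x\in T_E$? It is solvable in
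logarithmic space. Indeed, we convert $x$ to binary and run $G$ for
$\lfloor\log_2n\rfloor$ steps. All numbers printed are at most $n$. For each
triple printed we extract the base-$b_i$ digits of $x$ one at a time, and
evaluate their weights, which are fractions with denominator $\mu_ib_i$.

Fix a machine for this problem, with a binary work tape. There is an absolute
integer $c$ such that it uses at most $c\log_2\ell$ cells on inputs of length
$\ell\geq2$. If $E$ and $\beta$ are fixed and $x$ has $N+1$ digits, then
$\ell=O(N+1)$, and the finite control can produce the encoded input from
$x_0\cdots x_N$. Hence $T_E$ has space constant $c$ in base $\beta$, \emph{with
the same $c$ for all $E$ and $\beta$}.

Only now do we choose $E=E(c)$ and put $T=T_E$. Given $k\geq2$, take $i$ such
that $k$ is a power of $k_i$. The elements of $T$ that are marked for
$(b_i,\wt_i)$ form a set $T'$ with $T\setminus T'$ finite. So $T'$ also has
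space constant $c$ in base $b_i$. By Theorem~\ref{complement},
$\Qp\setminus T'$ is $b_i$-automatic, and hence so is $S=\Qp\setminus T$. Since
$b_i$ and $k$ are both powers of $k_i$, the set $S$ is $k$-automatic.

Finally, an infinite set of density zero is not ultimately periodic, so neither
is $S\cap\N=\N\setminus T$. The ultimately periodic sets form a Boolean algebra,
so the last assertion follows from Lemma~\ref{periodic}.
\end{proof}

Thus Conjecture~\ref{conj} holds for every set with no accumulation point, but
fails for the complement of such a set.

\section{Unsolvability results}

Rowland and Shallit \cite{RS} gave algorithms that decide whether a
$k$-automatic set $S$ satisfies $S\subseteq\N$ or $S=\N$. They asked whether
equality, inclusion, and disjointness of two $k$-automatic sets are decidable.
Disjointness is undecidable by \cite{ESS}. Theorem~\ref{complement} settles the
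other two questions.

\begin{theorem}\label{undec}
Fix $k\geq2$. Given a DFA representing a $k$-automatic set $S$, each of the
following is undecidable:
\begin{itemize}
\item[(a)] whether $S=\Qp$;
\item[(b)] whether $\N\subseteq S$;
\item[(c)] whether $S$ is a semilinear quotient.
\end{itemize}
In particular, equality and inclusion of $k$-automatic sets are undecidable.
\end{theorem}

\begin{proof}
Let $H$ be a Turing machine with one tape over $\{0,1\}$, started on a tape of
zeroes. For $b\geq2$ put
\[
T_H=\{\lfloor b/2\rfloor b^N:N\geq1\text{ and $H$ halts within $\log_2N$
steps}\}.
\]
Keeping the state of $H$ in the finite control, we see that $T_H$ has space
constant $c$ in base $b$, where $c$ and $c'$ do not depend on $H$ or $b$. Choose
a power $b\geq2E(c)$ of $k$, and take $\wt(a)=b\|a/b\|$. Then all elements of
$T_H$ are $E(c)$-marked. By Theorem~\ref{complement} we can compute from $H$ a
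DFA representing $S=\Qp\setminus T_H$ in base $k$.

If $H$ never halts, then $S=\Qp$, and (a), (b), and (c) all hold. If $H$ halts,
then $T_H$ is an infinite set of integers of density zero. So (a) and (b) fail,
and (c) fails by Lemma~\ref{periodic}.
\end{proof}

\section{Open problems}

The set of Theorem~\ref{main} is dense in $[0,\infty)$, while
Theorem~\ref{positive}(a) concerns sets with countable closure. We have not
settled what happens in between. Suppose $S$ is automatic in two
multiplicatively independent bases.
\begin{enumerate}
\item If $S$ is nowhere dense, must it be a semilinear quotient?
\item Must $S$ have the same closure as some semilinear quotient?
\end{enumerate}
Our methods also leave open the question, raised in \cite{RS} and again in
\cite{ESS}, of whether one can decide if a $k$-automatic set contains at least
one integer.

\end{document}
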